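# Exact concentration scaling of stable Turing patterns in mixtures of reactive hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract**

Particle simulations have indicated that the wavelength of a Turing pattern can be changed by a factor of about two by changing the concentration of a system whose solvent reacts. We show that this control can be made exact and unlimited in range, and we prove it for the hard-sphere Boltzmann equations that such simulations solve. The chemical scheme involves five species and binary collisions only. For any two distinct radii, we find fixed steric factors such that, at every total concentration $C$, the nonlinear Boltzmann equations have a stationary pattern of wavelength $\Lambda/C$, where $\Lambda$ is given in closed form. The contrast of the pattern does not depend on $C$. The pattern is exponentially stable between reflecting walls, whatever the number of stripes. In a system growing at fixed particle number, proportions are exactly preserved at any growth rate.

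# 1 Introduction

A reaction-diffusion system kept far from equilibrium can organize into a periodic structure whose period is set by the rate constants and the diffusion coefficients [1]. This makes the Turing mechanism attractive for the design of structured materials and for the modeling of embryos. It also makes it rigid. An engineer would like to change the period without changing the chemicals, and an embryo needs a period that follows its size.

The established remedies are macroscopic. An auxiliary species may regulate the diffusion coefficients [2, 3] or the reaction rates [4, 5]. In Refs. [4, 5], exact scaling is obtained in the limit where this species is uniformly distributed. Ishihara and Kaneko [4] also used a conserved total concentration as the control parameter. That model needs a four-body step, and its scaling is approximate, requiring a large concentration and a large ratio of diffusion coefficients. Turing instabilities based on binary reactions are also known at the macroscopic level [6, 7].

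At the microscopic scale, Turing patterns have been observed with the direct simulation Monte Carlo (DSMC) method [8, 9] and with molecular dynamics [10]. Morgado, Nowakowski, and Lemarchand [11], building on Ref. [12], let the solvent react and reported that doubling the concentration roughly halves the wavelength. Their DSMC simulations use a ternary step, a reservoir, and a diffusion ratio of 10. When their deviation from the dilution limit goes from 0.02 to 0.05, the wavelength varies by 67%, or by 5% in units of the reaction-diffusion length, and the instability weakens.

Analytical results at this scale are more limited. Reaction-diffusion equations have been derived from kinetic equations [13], and the Turing instability of the limiting equations has been studied [14]. A Turing instability has been proved for a lattice spin model [15]. To our knowledge, neither the existence nor the stability of a Turing pattern has been proved for the Boltzmann equations themselves.

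In this paper, we prove both, for a scheme in which the wavelength is exactly inversely proportional to the concentration. Two classical ideas guide the design. First, a gas governed by binary collisions depends on density and length only through their product, a property known as binary scaling [16]. Second, labels carried by particles do not disturb their mechanical equilibrium [17]. Our contribution is to construct a stable pattern to which binary scaling applies, at a fixed nonzero ratio of mean free path to wavelength.

Section 2 introduces the scheme and its macroscopic description, and section 3 the particle dynamics. The main result and its consequences are stated in section 4, and section 5 concludes. The proofs are given in the Appendix. No simulation is used.

# 2 Model

We consider hard spheres of equal mass $m$ and total concentration $C$. A fraction $\chi$ of them have radius $r_A$ and are in one of three states: the activators $A_+$ and $A_-$, or the reactive solvent S. The others have radius $r_B<r_A$ and are in one of two states, the inhibitors $B_+$ and $B_-$. The reactions are

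$$A_\pm+S\xrightarrow{P_1}2A_\pm \tag{1}$$

$$A_++A_-\xrightarrow{P_2}2S \tag{2}$$

$$A_\pm+B_\pm\xrightarrow{P_3}A_\mp+B_\pm \tag{3}$$

$$A_\pm+B_\mp\xrightarrow{P_4}A_\pm+B_\pm \tag{4}$$

where the steric factor $P_j$ is the probability that a collision between the reagents is reactive. Equations (1,2) are Frank's model of chiral amplification with recycling [18, 19]. Through Eqs. (3,4), each activator produces its own inhibitor, a coupling similar to that of Ref. [15]. The steps are irreversible, which presupposes an external supply of free energy. No reaction changes the radius of a sphere.

With $\sigma_{XY}=\pi(r_X+r_Y)^2$, the mean cross sections of a large and a small sphere and their ratio are

$$\sigma_A=\chi\sigma_{AA}+(1-\chi)\sigma_{AB},\qquad \sigma_B=\chi\sigma_{AB}+(1-\chi)\sigma_{BB},\qquad d=\frac{\sigma_A}{\sigma_B}>1 \tag{5}$$

We express the steric factors through two numbers $k$ and $\varepsilon$, independent of $C$:

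$$P_1=\frac{P_2}{2}=\frac{2k\varepsilon^2\sigma_A}{\chi\sigma_{AA}},\qquad P_3=\frac{\varepsilon^2\sigma_A}{(1-\chi)\sigma_{AB}},\qquad P_4=\frac{2\varepsilon^2\sigma_A}{\chi\sigma_{AB}} \tag{6}$$

Velocity, length, and time are measured in the units

$$\bar g=4\sqrt{\frac{k_BT}{\pi m}},\qquad x_0=\frac{1}{\varepsilon C\sigma_A},\qquad t_0=\frac{1}{\varepsilon^2C\sigma_A\bar g} \tag{7}$$

where $\bar g$ is the mean relative speed. Let $p_X$ be the fraction of species X among the spheres of the same radius. The law of mass action gives

$$\begin{aligned}\dot p_{A_\pm}&=2k\,p_Sp_{A_\pm}-4k\,p_{A_+}p_{A_-}-p_{A_\pm}p_{B_\pm}+p_{A_\mp}p_{B_\mp}\\ \dot p_{B_\pm}&=2\,(p_{A_\pm}p_{B_\mp}-p_{A_\mp}p_{B_\pm})\end{aligned} \tag{8}$$

and $\dot p_S=-\dot p_{A_+}-\dot p_{A_-}$. We use the three independent variables $U=(u,y,w)$ defined by

$$u=p_{A_+}-p_{A_-},\qquad y=\tfrac12(p_{B_+}-p_{B_-}),\qquad w=2(p_{A_+}+p_{A_-})-1 \tag{9}$$

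The macroscopic equations are

$$\partial_tu=k(1-w)u-u-(1+w)y+D\,\partial_x^2u \tag{10}$$

$$\partial_ty=u-(1+w)y+dD\,\partial_x^2y \tag{11}$$

$$\partial_tw=4ku^2-2kw(1+w)+D\,\partial_x^2w \tag{12}$$

where the pure number $D$ is defined in section 3. We abbreviate them as $\partial_tU=F(U)+\mathcal D\,\partial_x^2U$, with $\mathcal D=D\,\mathrm{diag}(1,d,1)$.

We linearize around the steady state $U=0$ for a Fourier mode $q$ and set $Q=Dq^2$. The variable $w$ decouples and relaxes at the rate $2k+Q$. The pair $(u,y)$ is governed by

$$J=\begin{pmatrix}k-1-Q&-1\\1&-1-dQ\end{pmatrix} \tag{13}$$

Introducing

$$\theta=d^{-1/2},\qquad Q_c=Dq_c^2=\theta(1-\theta),\qquad k_c=2-(1-\theta)^2 \tag{14}$$

we find

$$\operatorname{tr}J=k-2-(1+d)Q,\qquad \det J=d(Q-Q_c)^2-(k-k_c)(1+dQ) \tag{15}$$

A Turing instability therefore occurs for $k_c<k<2$, and the unstable band shrinks to $q_c$ as $k\to k_c$. This interval of $k$ exists for every $d>1$. The reason is the double zero eigenvalue at $k=2$, $Q=0$, as in Ref. [20]. In physical units, the critical wavelength $2\pi x_0/q_c$ is

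$$\lambda_c=\frac{\Lambda}{C},\qquad \Lambda=\frac{2\pi}{\varepsilon\sigma_A}\sqrt{\frac{D}{\theta(1-\theta)}} \tag{16}$$

# 3 Particle dynamics

As in Ref. [11], positions are followed along $x$ and velocities in three dimensions. The continuous-time form of DSMC is as follows. A box of length $L$ and cross section $\Sigma$, with specularly reflecting walls, is divided into $N_c$ equal cells. Particles fly freely between collisions. Each pair in a cell collides at the rate $\sigma_{XY}|v-v_*|N_c/(\Sigma L)$, and scattering is elastic and isotropic. The states of the pair then change according to Eqs. (1-4).

The associated Boltzmann equations for the distributions $f_X(t,x,v)$ read, in physical units,

$$(\partial_t+v_x\partial_x)f_X=\int|v-v_*|\Big[\sum_{Y,Z}\sigma_{YZ}\,\pi^X_{YZ}\,f_Y(v')f_Z(v_*')-\sum_Z\sigma_{XZ}f_X(v)f_Z(v_*)\Big]\frac{d\Omega}{4\pi}\,dv_* \tag{17}$$

Here $v',v_*'=(v+v_*\pm|v-v_*|\Omega)/2$, with $\Omega$ a unit vector, and $\pi^X_{YZ}$ is the probability that a particle Y leaves a collision with Z in state X.

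The sums of the $f_X$ over the large spheres and over the small spheres obey the equations of an inert binary mixture. If they are initially equal to $\chi CM$ and $(1-\chi)CM$, where $M(v)$ is the normalized Maxwellian, they keep these values. We therefore write $f_X=\chi CMp_X$ for the large spheres and $f_X=(1-\chi)CMp_X$ for the small ones. The fractions $p_X$, and the vector $U$ of Eq. (9), now depend on $v$.

In the units of Eq. (7), we define $\langle h\rangle=\int hM\,dv$ and

$$\Gamma(h,\tilde h)(v)=\int|v-v_*|M(v_*)\,h(v')\tilde h(v_*')\frac{d\Omega}{4\pi}\,dv_*,\qquad \nu=\Gamma(1,1),\qquad \mathcal Lh=\Gamma(h,1)-\nu h \tag{18}$$

The bilinear operator $\Gamma$ is symmetric, as seen from $\Omega\to-\Omega$, and $\langle\nu\rangle=1$. Since $M(v')M(v_*')=M(v)M(v_*)$, Eq. (17) becomes, without approximation,

$$\partial_tU=\mathcal T_\varepsilon U+R(U),\qquad \mathcal T_\varepsilon=-\varepsilon^{-1}v_x\partial_x+\varepsilon^{-2}\kappa\mathcal L,\qquad \kappa=\mathrm{diag}(1,1/d,1) \tag{19}$$

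The reaction term follows from Eq. (8) by replacing each product with $\Gamma$:

$$R(U)=\begin{pmatrix}\Gamma(k-1-kw,\,u)-\Gamma(1+w,\,y)\\ \Gamma(1,u)-\Gamma(1+w,\,y)\\ 4k\,\Gamma(u,u)-2k\,\Gamma(1+w,\,w)\end{pmatrix} \tag{20}$$

If $U$ does not depend on $v$, then $\langle R(U)\rangle=F(U)$. The number $D$ is

$$D=\langle v_x(-\mathcal L)^{-1}v_x\rangle \tag{21}$$

Its first Chapman-Cowling approximation is $3\pi/32$ [21]. The results use the exact value.

The concentration does not appear in Eq. (19). Any stable pattern of this single equation thus provides a stable pattern at every concentration.

# 4 Results

Let the radii $r_A>r_B$, the fraction $0<\chi<1$, and a tolerance $0<\eta<1$ be given. We prove in the Appendix that there exist $k\in(k_c,2)$, $\varepsilon_0>0$, and $\eta'\in(0,\eta)$ with the following property. **For any fixed $\varepsilon\in(0,\varepsilon_0]$, that is, for fixed steric factors, the Boltzmann equations (17) satisfy statements (i)-(iii) at every concentration $C>0$ and every temperature.**

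**(i) Selection.** The homogeneous state $U=0$ has a growing mode of wavelength $\Lambda/C$. For every wave number $q\ge0$ with $|q/q_c-1|\ge\eta$, including $q=0$, the spectrum of the linearized Eq. (19) lies in the open left half-plane.

**(ii) Existence.** For every $q$ with $|q/q_c-1|\le\eta'$, Eq. (17) has a nonnegative stationary solution of minimal period

$$\lambda=\frac{q_c}{q}\,\frac{\Lambda}{C} \tag{22}$$

As a function of the phase $\phi=2\pi x/\lambda$ and of $v/\bar g$, its profile $U$ is independent of $C$. It obeys

$$\|U-U_0\|\le c\,(\varepsilon+|q-q_c|) \tag{23}$$

where $U_0$ is the macroscopic pattern given in Eq. (26) and $c$ is independent of $\varepsilon$, $q$, and $C$.

**(iii) Stability.** For every integer $n\ge1$, this solution is nonlinearly and exponentially stable in a box of length $n\lambda/2$ with specular walls. Stability holds for all sufficiently small perturbations of the five distributions that leave unchanged the numbers of large and small spheres, the energy, and the momentum parallel to the walls.

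The norm in (ii) and (iii) is the Sobolev $H^1$ norm in position and the Maxwellian mean square norm in velocity, applied to the $p_X$ extended by reflection at the walls. The size of the admissible perturbations and the decay rate depend on $n$, but $k$, $\varepsilon_0$, and $\eta'$ do not.

This independence of $n$ is what allows the wavelength to be controlled in a given reactor. Take a box of any fixed length $L$ and any concentration $C\ge\Lambda/(4\eta'L)$. Let $n$ be the integer nearest to $2CL/\Lambda$ and choose $q/q_c=n\Lambda/(2CL)$. Then (ii) and (iii) provide a stable pattern of wavelength $\lambda=2L/n$, with

$$\left|\frac{\Lambda}{C\lambda}-1\right|\le\frac{\Lambda}{4CL} \tag{24}$$

The only departure from $\lambda=\Lambda/C$ comes from fitting a whole number of half-wavelengths between the walls. Whereas the instability of Ref. [11] weakens with crowding, the distance from threshold and the contrast are here the same at all concentrations.

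We now consider a growing system containing a fixed number of particles. Let the length follow an arbitrary positive differentiable law $L(t)$, the cells and particles being carried by a uniform stretching, so that $\dot x=v_x+x\dot L/L$. The relative position $x/L$ changes at the rate $v_x/L$. The collision rates of section 3 are also proportional to $1/L$. In terms of relative positions and of the time

$$\tau=\int_0^t\frac{L(0)}{L(s)}\,ds \tag{25}$$

the particle process thus has exactly the same probability law as in a box of constant length $L(0)$. This holds for any number of particles, so the relative fluctuations are unaffected by dilution. The same change of variables, applied to $Lf_X/L(0)$, removes growth from the Boltzmann equations. A pattern of $n$ half-wavelengths therefore keeps its shape and its number of stripes, and remains stable, however fast the system grows or shrinks.

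As an example, $r_A=2r_B$ and $\chi=1/2$ give $d=25/13$. With $D\simeq3\pi/32$, Eq. (16) yields $\lambda_c\simeq11\,\ell/\varepsilon$, where $\ell=1/(\sqrt2\,C\sigma_A)$ is the mean free path of a large sphere. The wavelength is a fixed number of mean free paths.

# 5 Conclusion

We have constructed stable Turing patterns of the nonlinear hard-sphere Boltzmann equations whose wavelength is exactly inversely proportional to the total concentration. The approximate factor of two found by simulation in Ref. [11] is replaced by an arbitrary factor, with no loss of contrast and no readjustment of the chemistry. The ternary step is no longer needed, and the diffusion ratio of 10 is replaced by any ratio larger than 1. Proportions are preserved during growth without an auxiliary regulator.

The result concerns the scheme of Eqs. (1-4), not the scheme of Ref. [11]. The amplitude of the pattern and the steric factors are small but fixed, and the proof gives no numerical value for $\varepsilon_0$. Stability is local and is proved for the Boltzmann equations with one space variable. For a finite number of particles, we have proved the scaling only. Finally, the Boltzmann equations, like DSMC, neglect excluded volume, which bounds the usable concentrations in a real fluid. Within these limits, dilution alone is enough to set the period of a self-organized structure.

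# Appendix

We first construct the macroscopic pattern. We then compare the kinetic and diffusive resolvents, uniformly in frequency and wave number, and use this comparison to carry the pattern and its stability over to Eq. (19). Standard perturbation theory of isolated eigenvalues [22] is used throughout.

## A.1 Macroscopic pattern

Set $\phi=q_cx$ and consider even $2\pi$-periodic stationary solutions of Eqs. (10-12). At $k=k_c$ and $Q=Q_c$, the matrix $J$ has rows $(\theta,-1)$ and $(1,-1/\theta)$. Its right and left null vectors are $(1,\theta)$ and $(1,-\theta)$, so its critical eigenvalue $\mu$ obeys $\partial_k\mu=1/(1-\theta^2)>0$. By Eq. (15), all other modes are damped.

The Crandall-Rabinowitz theorem on bifurcation from a simple eigenvalue [23] gives a branch, analytic in its amplitude $a$:

$$U_0=a\,(1,\theta,0)\cos\phi+a^2(0,0,w_2)+O(a^3),\qquad k=k_c+ba^2+O(a^4) \tag{26}$$

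Changing the sign of $a$ amounts to shifting $\phi$ by $\pi$. At order $a^2$, Eq. (12) reads $Q_cw_2''-2k_cw_2+4k_c\cos^2\phi=0$. At order $a^3$, the forcing terms in Eqs. (10,11) are $[b-(k_c+\theta)w_2]\cos\phi$ and $-\theta w_2\cos\phi$. They must be orthogonal to $(1,-\theta)\cos\phi$. Hence

$$w_2=1+\frac{k_c\cos2\phi}{k_c+2Q_c},\qquad b=(k_c+Q_c)\left(1+\frac{k_c}{2k_c+4Q_c}\right)>0 \tag{27}$$

By exchange of stability [23], the critical eigenvalue on even functions is equivalent to $-a\,(dk/da)\,\partial_k\mu$ as $a\to0$. To leading order it equals $-\alpha a^2$, with $\alpha=2b/(1-\theta^2)>0$.

Perturbations $e^{i\xi\phi}h(\phi)$, with $h$ of period $2\pi$ and $|\xi|\le1/2$, are governed by

$$\mathcal A_0(\xi)=q_c^2\mathcal D(\partial_\phi+i\xi)^2+F'(U_0) \tag{28}$$

For small $a>0$, this operator has three properties.

- **(S1)** For real $0<|\xi|\le1/2$, its spectrum lies in $\operatorname{Re}z<0$.
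- **(S2)** For $\xi=0$, the same holds except for an algebraically simple eigenvalue 0, with the odd eigenfunction $\partial_\phi U_0$.
- **(S3)** This eigenvalue continues as $z_0(\xi)=-\beta'\xi^2+O(\xi^4)$, with $\operatorname{Re}\beta'>0$.

They express Eckhaus stability, and we verify them by the usual reduction [24]. At $a=0$, the spectrum consists of the eigenvalues of section 2 at $Q=Q_c(j+\xi)^2$, with $j$ an integer. It touches the imaginary axis only for $\xi=0$ and $j=\pm1$. Since $F'(U_0)$ changes by a bounded operator of order $a$, only two eigenvalues need attention, and only for small $\xi$.

Apply their spectral projection to $(1,\theta,0)\cos\phi$ and $(1,\theta,0)\sin\phi$. Let $N(\xi,a)$ be the matrix of $\mathcal A_0$ in the resulting basis. It is analytic and has the following structure.

- The shift of $\phi$ by $\pi$ shows that $N$ is even in $a$.
- The reflection of $\phi$ shows that the diagonal entries are even in $\xi$ and the others odd.
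- At $\xi=0$, we have $N_{11}=-\alpha a^2+O(a^4)$, and $N_{22}=0$ by translation invariance.
- At $a=0$, the diagonal entries are $(\mu_++\mu_-)/2$ and the others are $\pm i(\mu_+-\mu_-)/2$, where $\mu_\pm$ is the value of $\mu$ at $q=q_c(1\pm\xi)$.

Equation (15) gives $\mu_\pm=-\beta\xi^2+O(\xi^3)$, with $\beta=4\theta(1-\theta)/(1+\theta)$. With $s=a^2+\xi^2$, it follows that

$$N_{11}=-\alpha a^2-\beta\xi^2+O(s^2),\qquad N_{22}=-\beta\xi^2+O(\xi^2s),\qquad N_{12},N_{21}=O(\xi s) \tag{29}$$

For small $s$ and real $\xi\ne0$, both diagonal entries have negative real parts. Moreover, $\operatorname{Re}N_{11}\operatorname{Re}N_{22}$ is of order $\xi^2s$ and exceeds $|N_{12}N_{21}|=O(\xi^2s^2)$. The equation $(z-N_{11})(z-N_{22})=N_{12}N_{21}$ then has no root with $\operatorname{Re}z\ge0$, which proves (S1). Equation (29) also gives (S2), and (S3) with $\beta'=\beta+O(a^2)$.

We now fix $a$, and hence $k$. We take it small enough that (S1)-(S3) hold, that $k<2$, that the five fractions associated with $U_0$ are positive, and that $\det J>0$ whenever $|q/q_c-1|\ge\eta$.

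## A.2 Uniform diffusion limit

Let $V$ and $V_\pm$ be the spaces of functions of $v$ with norms $|h|=\langle h\bar h\rangle^{1/2}$ and $|h|_\pm=\langle\nu^{\pm1}h\bar h\rangle^{1/2}$. We write $h^0=\langle h\rangle$ and $h^\perp=h-h^0$. The letter $c$ denotes positive constants independent of $\varepsilon$.

We use classical properties of hard spheres [25, 26]. The frequency $\nu$ lies between two positive multiples of $1+|v|$. The operator $\mathcal L$ is symmetric, is bounded from $V_+$ to $V_-$, vanishes on constants, and has a spectral gap:

$$-\langle\bar h\,\mathcal Lh\rangle\ge c^{-1}|h^\perp|_+^2 \tag{30}$$

We also need

$$|\Gamma(h,\tilde h)|_-\le c\,\big(|h|_+|\tilde h|+|h|\,|\tilde h|_+\big) \tag{31}$$

To obtain it, pair $\Gamma(h,\tilde h)$ with an element of $V_+$ and apply the Cauchy-Schwarz inequality for the measure $|v-v_*|M(v)M(v_*)\,d\Omega\,dv\,dv_*$. This measure is invariant under the exchange of pre- and post-collision velocities, and $|v-v_*|\le c\,[\nu(v)+\nu(v_*)]$.

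In this subsection, $\kappa$ is either 1 or $1/d$, and $D_\kappa=D/\kappa$. We claim that there is an $\omega_1>0$ such that, for $0<\varepsilon\le1$, $\operatorname{Re}z\ge1$, $|\operatorname{Im}\omega|\le\omega_1$, and $\psi\in V_-$, the equation

$$(z+i\varepsilon^{-1}\omega v_x-\varepsilon^{-2}\kappa\mathcal L)\,h=\psi \tag{32}$$

has a unique solution in $V_+$, and

$$\left|h-\frac{\langle\psi\rangle}{z+D_\kappa\omega^2}\right|_+\le c\,\varepsilon\,|\psi|_- \tag{33}$$

with $c$ independent of $z$ and $\omega$.

Since $\langle v_x\rangle=0$, we have $|\langle v_xh\bar h\rangle|\le c\,(|h^0||h^\perp|_++|h^\perp|_+^2)$. By Eq. (30), for small $\omega_1$, the real part of the quadratic form of Eq. (32) is at least $c^{-1}(|h^0|^2+\varepsilon^{-2}|h^\perp|_+^2)$. The Lax-Milgram theorem gives existence and uniqueness. For $|\psi|_-=1$, the same bound gives

$$|h^0|\le c,\qquad |h^\perp|_+\le c\,\varepsilon \tag{34}$$

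For small $\omega_1$, we also have $\operatorname{Re}(z+D_\kappa\omega^2)\ge c^{-1}(1+|\omega|^2)$, and therefore

$$1+|\omega|^2+|z|\le c\,|z+D_\kappa\omega^2| \tag{35}$$

Suppose first that $\varepsilon|z|\le1+|\omega|$. Let $\zeta\in V_+$ be the Chapman-Enskog corrector, defined by $-\kappa\mathcal L\zeta=v_x$ and $\langle\zeta\rangle=0$, so that $\langle v_x\zeta\rangle=D_\kappa$. Multiply Eq. (32) by $1-i\varepsilon\omega\zeta$ and average. The terms in $\varepsilon^{-1}$ cancel, leaving

$$(z+D_\kappa\omega^2)h^0-\langle\psi\rangle=i\varepsilon\omega z\langle\zeta h^\perp\rangle-\omega^2\langle v_x\zeta h^\perp\rangle-i\varepsilon\omega\langle\zeta\psi\rangle \tag{36}$$

By Eq. (34), the right side is at most $c\,\varepsilon(1+|\omega|^2)$ in modulus. Equations (34,35) then give Eq. (33).

Suppose next that $\varepsilon|z|>1+|\omega|$. Averaging Eq. (32) and using Eq. (34) gives $|z||h^0|\le c\,(1+|\omega|)$, so that $|h^0|\le c\,\varepsilon$. By Eq. (35), $|z+D_\kappa\omega^2|^{-1}\le c\,\varepsilon$ as well. This completes the proof of Eq. (33).

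## A.3 Stationary solution and spectrum

Set $\phi=qx$ and $\epsilon_q=\varepsilon+|q-q_c|$. Let $E^s$ and $E^s_\pm$ be the Sobolev spaces $H^s$ of $2\pi$-periodic functions of $\phi$ with values in $V^3$ and $V_\pm^3$. For $s=1$, we omit the exponent and write the norms $\|\cdot\|$ and $\|\cdot\|_\pm$. Since $H^1$ and $H^2$ are algebras in one dimension, Eq. (31) holds for the corresponding norms with $s=1,2$. In particular, $R$ is a continuous quadratic map from $E_+^s$ to $E_-^s$. We call a function symmetric if it is invariant under $(\phi,v_x)\to(-\phi,-v_x)$, a transformation that preserves Eq. (19).

Let $G_\varepsilon(z,\xi)$ be the inverse of $z+2-\mathcal T_\varepsilon$, with $\partial_x$ replaced by $q(\partial_\phi+i\xi)$, and let

$$G_0(z,\xi)\psi=\big[z+2-q_c^2\mathcal D(\partial_\phi+i\xi)^2\big]^{-1}\langle\psi\rangle$$

Apply Eq. (33) to each Fourier mode, with $\omega=q(j+\xi)$, and use Eq. (35) to replace $q$ by $q_c$. This gives

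$$\|G_\varepsilon-G_0\|_{E^s_-\to E^s_+}\le c\,\epsilon_q \tag{37}$$

uniformly for $\operatorname{Re}z\ge-1$ and small $|\operatorname{Im}\xi|$.

The operator $G_0$ is compact, and its norm is at most $c/|z+2|$. Consequently,

$$\mathcal B_0(z,\xi)=I-G_0(z,\xi)\,[2+R'(U_0)] \tag{38}$$

tends to the identity as $|z|\to\infty$ and is invertible on $E^s_+$ unless it has a null vector. A null vector lies in the range of $G_0$, so it is independent of $v$ and solves $\mathcal A_0(\xi)h=zh$. Thus $\mathcal B_0$ is invertible outside the macroscopic spectrum.

*Existence.* The stationary solutions of Eq. (19) are the zeros of

$$\Phi(U)=U-G_\varepsilon(0,0)\,[2U+R(U)] \tag{39}$$

We work in the real symmetric subspace of $E_+^2$. There, $\mathcal B_0(0,0)$ is invertible by (S2), because $\partial_\phi U_0$ is odd. By Eq. (37), $\Phi(U_0)=O(\epsilon_q)$, and $\Phi'(U)$ differs from $\mathcal B_0(0,0)$ by $O(\epsilon_q+\|U-U_0\|_{E^2_+})$.

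For small $\epsilon_q$, the map $U\mapsto U-\mathcal B_0(0,0)^{-1}\Phi(U)$ is therefore a contraction on a ball of radius $c\,\epsilon_q$ around $U_0$. Its fixed point $U$ obeys Eq. (23). The first harmonic of $U$ does not vanish, so its minimal period is $2\pi$. This proves (ii), apart from nonnegativity, which is shown in A.5.

*Resolvent.* Let $\mathcal A(\xi)=\mathcal T_\varepsilon+R'(U)$, with $\partial_x$ replaced as above. The equation $[z-\mathcal A(\xi)]h=\psi$ is equivalent to

$$\big(I-G_\varepsilon[2+R'(U)]\big)h=G_\varepsilon\psi$$

and the operator on the left is within $c\,\epsilon_q$ of $\mathcal B_0$. Consider a closed set of pairs $(z,\xi)$ in the range of Eq. (37), with $\xi$ bounded, that avoids the macroscopic spectrum. On this set, $\mathcal B_0^{-1}$ is bounded, since it is continuous and tends to $I$ at infinity. For small $\epsilon_q$, a Neumann series then gives

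$$[z-\mathcal A(\xi)]^{-1}=[z-\mathcal A_0(\xi)]^{-1}\langle\,\cdot\,\rangle+O(\epsilon_q) \tag{40}$$

as operators from $E_-$ to $E_+$, uniformly on the set.

*Small $\xi$.* By (S2) and (S3), we can choose $\rho\in(0,1)$ and $\xi_1>0$ as follows. For all complex $|\xi|\le\xi_1$, the only eigenvalue of $\mathcal A_0(\xi)$ in $\operatorname{Re}z\ge-\rho$ is $z_0(\xi)$, and it obeys $|z_0|<\rho/2$ and $\operatorname{Re}(z_0/\xi^2)\le-\operatorname{Re}\beta'/2$. Equation (40) then holds for $\operatorname{Re}z\ge-\rho$ and $|z|\ge\rho$.

Integrating Eq. (40) over the circle $|z|=\rho$ shows that the spectral projection of $\mathcal A(\xi)$ is close to a projection of rank one. It therefore has rank one. Hence $\mathcal A(\xi)$ has a single simple eigenvalue $z_\varepsilon(\xi)$ in $\operatorname{Re}z\ge-\rho$. This eigenvalue is analytic in $\xi$, and $z_\varepsilon-z_0=O(\epsilon_q)$.

Differentiating $\Phi(U)=0$ shows that $\partial_\phi U\in E_+$ is a null vector of $\mathcal A(0)$, so $z_\varepsilon(0)=0$. Reflection shows that $z_\varepsilon$ is even. The function $(z_\varepsilon-z_0)/\xi^2$ is thus analytic in the disk $|\xi|\le\xi_1$, and it is $O(\epsilon_q)$ by the maximum principle. For small $\epsilon_q$,

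$$\operatorname{Re}z_\varepsilon(\xi)\le-\tfrac14\,\xi^2\operatorname{Re}\beta'\qquad\text{for real }|\xi|\le\xi_1 \tag{41}$$

*Other $\xi$.* For real $\xi_1\le|\xi|\le1/2$, property (S1) and compactness provide a half-plane $\operatorname{Re}z\ge-\rho'$, with $\rho'>0$, free of macroscopic spectrum. Equation (40) holds there. None of the smallness conditions imposed on $\epsilon_q$ involves the length of the box.

*Homogeneous state.* The derivation of Eq. (40) also applies with $U=U_0=0$ to a single Fourier mode of real wave number $\omega$. In that case, $\mathcal B_0\to I$ as $|z|+|\omega|\to\infty$. By the choice of $k$, the closed set defined by $\operatorname{Re}z\ge0$, $\omega\ge0$, and $|\omega/q_c-1|\ge\eta$ contains no macroscopic spectrum. It therefore contains no kinetic spectrum for small $\varepsilon$. At $\omega=q_c$, the matrix $J$ has a simple positive eigenvalue. Integration around it gives a kinetic eigenvalue with positive real part. This proves (i).

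## A.4 Nonlinear stability

Reflection at the walls identifies perturbations in a box of $n$ half-wavelengths with symmetric functions of period $2\pi n$. We keep the notation $E$, $E_\pm$ for these functions and write $\mathcal A=\mathcal T_\varepsilon+R'(U)$. Such functions split into $n$ components, with $\xi=j/n\in(-1/2,1/2]$.

By A.3, the only singularity of the resolvent in $\operatorname{Re}z\ge0$ is the pole at $z=0$, $\xi=0$. Its projection commutes with the reflection, and its range is spanned by the antisymmetric function $\partial_\phi U$. It therefore vanishes on symmetric functions. Hence, for some $\gamma\in(0,1)$ depending on $n$, the resolvent $(z-\mathcal A)^{-1}:E_-\to E_+$ is analytic and bounded in $\operatorname{Re}z\ge-\gamma$.

For $n=1$, only $\xi=0$ occurs. We may then take $\gamma=\rho/2$, and the bound is uniform in $\varepsilon$ and $q$, by Eq. (40) and the maximum principle in $|z|\le\rho$.

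Define

$$[h]^2=\sup_{t\ge0}e^{2\gamma t}\|h\|^2+\int_0^\infty e^{2\gamma t}\|h\|_+^2\,dt$$

We claim that the solution of $\partial_th=\mathcal Ah+\psi$ obeys

$$[h]^2\le c\,\Big(\|h(0)\|^2+\int_0^\infty e^{2\gamma t}\|\psi\|_-^2\,dt\Big) \tag{42}$$

With $\mathcal T_\varepsilon-2$ in place of $\mathcal A$, this is the energy inequality. Indeed, the transport term is antisymmetric, and Eq. (30) makes the remaining terms coercive in $V_+$ for each Fourier mode. Let $h_1$ be the solution of that problem with the same data.

The remainder $h_2=h-h_1$ starts from zero and solves $\partial_th_2=\mathcal Ah_2+[2+R'(U)]h_1$. We solve this equation by Laplace transform. The resolvent bound and the Paley-Wiener theorem control $\int e^{2\gamma t}\|h_2\|_+^2\,dt$. Finally, $h$ solves the equation for $\mathcal T_\varepsilon-2$ with the source $\psi+[2+R'(U)]h$, which is now controlled. A second use of the energy inequality gives Eq. (42).

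In the nonlinear equation for a perturbation $h$ of $U$, the source is the quadratic part $R_2(h,h)$ of $R$. By Eq. (31),

$$\int_0^\infty e^{2\gamma t}\|R_2(h,\tilde h)\|_-^2\,dt\le c\,[h]^2[\tilde h]^2 \tag{43}$$

For small $\|h(0)\|$, Eqs. (42,43) and the contraction principle give a global solution, unique among those with small $[h]$, such that

$$\|h(t)\|\le c\,e^{-\gamma t}\|h(0)\| \tag{44}$$

It remains to allow perturbations of the mechanical equilibrium, for which the constants may depend on $\varepsilon$. Set

$$\mathbf m=(p_{A_+}+p_{A_-}+p_S-1,\;\;p_{B_+}+p_{B_-}-1)$$

This vector obeys the closed equations of an inert mixture. We use Theorem 2.1 of Briant and Daus [27], which covers hard spheres on a torus and states two facts:

- The linearized collision operator is coercive, in the $\nu$-weighted norm, on the orthogonal complement of its kernel.
- The full linearized operator $\mathcal G$, transport included, generates a semigroup that decays exponentially in the Maxwellian $L^2$ norm on perturbations carrying no particle number of either kind, no momentum, and no energy.

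The decay extends to $H^1$ because $\mathcal G$ commutes with $\partial_\phi$. The perturbations allowed in (iii) meet the stated conditions, since the momentum along $x$ vanishes by symmetry. The quadratic collision terms meet them too. The proof of Eq. (42) then applies to $\mathcal G$, with $\mathcal G-2$ as the coercive operator and with the semigroup decay controlling $h_2$, after reducing $\gamma$ if necessary.

The loss terms $h(v)\int|v-v_*|M(v_*)\tilde h(v_*)\,dv_*$ satisfy Eq. (31), as the gain terms do. The contraction argument thus gives $[\mathbf m]\le c\,\|\mathbf m(0)\|$ for small data. In the equation for $h$, every additional term is a gain or loss term containing a factor $\mathbf m$. Their contribution to the right side of Eq. (42) is at most $c\,[\mathbf m]^2(1+[h]+[\mathbf m])^2$. The contraction for $h$ therefore persists, and both $h$ and $\mathbf m$ decay exponentially. This proves (iii).

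## A.5 Nonnegativity

Take $n=1$ and $\mathbf m=0$, so that the constants of A.4 are uniform in $\varepsilon$ and $q$. By Eq. (23), for small $\epsilon_q$, the solution of Eq. (19) that starts from $U_0$ converges to $U$. Its five fractions $p=(p_X)$ are initially positive. Moreover, $\|p\|$ is bounded uniformly in $t$ and $\varepsilon$, and $\|p\|_+^2$ is locally integrable in time. It suffices to show that these fractions remain nonnegative.

Every negative term in the rate of $p_X$ in Eq. (8) contains $p_X$ and has a coefficient smaller than 8. Since $\sum_Zp_Z=2$, we have $16\,\Gamma(p_X,1)=8\sum_Z\Gamma(p_X,p_Z)$. The kinetic equations can therefore be written

$$(\partial_t+\varepsilon^{-1}v_x\partial_x)p_X=(\varepsilon^{-2}\kappa_X-16)\,\mathcal Lp_X-16\,\nu p_X+\sum_{Y,Z}W^X_{YZ}\,\Gamma(p_Y,p_Z) \tag{45}$$

Here $\kappa_X$ equals 1 for large spheres and $1/d$ for small ones, and the coefficients $W^X_{YZ}\ge0$ are independent of $\varepsilon$.

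Let $g_X=\max(-p_X,0)$. Since $\Gamma$ has a nonnegative kernel,

$$-\langle g_X\mathcal Lp_X\rangle\le\langle g_X\mathcal Lg_X\rangle,\qquad -\Gamma(p_Y,p_Z)\le\Gamma(g_Y,\,p_Z+g_Z)+\Gamma(p_Y+g_Y,\,g_Z)$$

Multiply Eq. (45) by $-g_XM$, integrate over $\phi$ and $v$, and sum over X. The transport term integrates to zero, and the term in $16\nu$ is nonpositive. For small $\varepsilon$, Eqs. (30,31) give

$$\frac12\frac{d}{dt}\int|g|^2d\phi\le\int\Big[-\frac{|g^\perp|_+^2}{c\,\varepsilon^2}+c\,|g|_+\big(|g|_+|p|+|g|\,|p|_+\big)\Big]d\phi\le c\,\big(1+\|p\|_+^2\big)\int|g|^2d\phi \tag{46}$$

In the last step, we used $|g|_+\le|g^\perp|_++c|g|$ and absorbed the terms in $|g^\perp|_+^2$ into the negative term. Since $g=0$ initially, Gronwall's lemma gives $g=0$ at all times. The limit $U$ therefore corresponds to nonnegative distributions.

We finally choose $\varepsilon_0$ and $\eta'$ so that the finitely many smallness conditions above hold and the steric factors of Eq. (6) do not exceed 1. This completes the proof of (i)-(iii).
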